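\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[pdfusetitle]{hyperref}

\let\newterm\emph
\def\arxiv#1{\href{http://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\EE{{\mathbb E}}
\def\m{{\mathfrak m}}
\def\cE{{\mathcal E}}
\def\cO{{\mathcal O}}
\def\ba{{\mathbf a}}

\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{The toral rank conjecture for actions of small genus}
\author{Claude}
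\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 55N91; secondary 13D02, 55M30, 55P62}

\begin{abstract}
  Let a torus $T$ of dimension $r$ act almost freely on a space $X$.
  Halperin conjectured that the Betti numbers of $X$ add up to at least $2^r$.
  We prove this if the genus of the action is at most $3$, in particular if
  $X/T$ has Lusternik--Schnirelmann category at most $3$. For bounded genus
  we prove it up to a polynomial factor, and for genus $o(r)$ we obtain
  the bound $2^{r-o(r)}$. In the last two statements the genus may be measured
  against a product of $r$ odd spheres instead of an orbit. We assume nothing
  about dimension or formality. For highly connected spaces we show
  in a range of cases that our power of $r$ is optimal, by realizing
  the cancellation discovered by Iyengar and Walker through free torus actions.
\end{abstract}

\maketitle

\section{Introduction}

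Let $T=(S^1)^r$ act on a finite complex $X$, and write $b(X)$ for the sum of
the rational Betti numbers of $X$. If $k$ is the smallest dimension of an
orbit, then the equivariant cohomology $H_T^*(X)$ has codimension $k$ over
$H^*(BT)$. If it is also Cohen--Macaulay, then it is resolved by an
Atiyah--Bredon sequence beginning with the orbits of dimension $k$,
see Franz--Puppe \cite[Sec.~5]{FP}. For $k=r$, that is, for
\newterm{almost free} actions, this sequence carries no information.
The central problem in that case is Halperin's
\newterm{toral rank conjecture} \cite{Halperin}, which predicts
\begin{equation}\label{TRC}
  b(X)\ge 2^r .
\end{equation}

Allday and Puppe \cite{AP86,AP93} proved \eqref{TRC} for $r\le3$ and gave a
bound linear in $r$, which Amann \cite{Amann} improved. Zoller \cite{Zoller}
brought Boij--Söderberg theory to bear on the problem. Cases of small dimension
or cohomogeneity are treated in \cite{Hilali,AZ}. Walker's theorem on
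total Betti numbers of modules \cite{Walker} gives \eqref{TRC} whenever the
Eilenberg--Moore spectral sequence
$\Tor^{H^*(BT)}(H_T^*(X),\Q)\Rightarrow H^*(X)$ degenerates, for example
if $X/T$ is formal \cite{AZ}. Recently VandeBogert \cite{VandeBogert} proved the
analogue of \eqref{TRC} in characteristic $2$.

In characteristic $0$ the higher differentials are a real obstacle.
Iyengar and Walker \cite{IW} used a Lefschetz operator to construct free
dg modules over $H^*(BT)$ with non-zero finite-dimensional cohomology
and rank of order $2^r/\sqrt r$. Their tensor products fall short
of $2^r$ by an exponential factor.

In this note we show that the size of such cancellations is governed by
the \newterm{genus} of the action, a rational version of the Schwarz genus
\cite{Schwarz} of $X\to X/T$. It is bounded by the Lusternik--Schnirelmann
category of $X/T$. If it is at most $\ell<r$, then
\[
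  b(X)\ge\frac{2^{r-1}}{r}\Bigl(\frac{\ell}{21\,r}\Bigr)^{\ell/2}.
\]
So the conjectured growth rate $2$ is correct as long as $\ell=o(r)$. The same
inequality holds for a smaller invariant, the \newterm{spherical genus},
in which products of spheres take the place of orbits.
For genus at most $3$ we prove \eqref{TRC} itself, although its algebraic
analogue fails already in genus $1$. We do not settle the conjecture in general.
The results are stated in Section~\ref{sec-results} and proved in
Sections~\ref{sec-covers} and~\ref{sec-proof}. In Section~\ref{sec-connected} we
determine the order of magnitude of the least possible $b(X)$ for a range
of connectivities and genera.

The main tool is the supernatural vector bundles of Eisenbud and Schreyer
\cite{ES}. The idea of tensoring them with a free complex comes
from \cite{ES} and from Eisenbud--Erman \cite{EE}. For graded modules of low
regularity, lower bounds on Betti numbers were derived from this theory by
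Erman \cite{Erman} and by Boocher--Wigglesworth \cite{BW}.
Those results need a homological grading in addition to the internal one, which
equivariant cochains do not have, cf.~\cite{Banks}. We get around this by
following only the unit class and by truncating the bundle's \v Cech complex
instead of the module. The genus tells us where to truncate.

\section{Genus and Betti numbers}\label{sec-results}

Cohomology has rational coefficients. We fix $T=(S^1)^r$ with $r\ge1$ and
write $R=H^*(BT)=\Q[t_1,\dots,t_r]$ and $\m=(t_1,\dots,t_r)$.
Throughout, $X$ is a connected finite $T$-CW complex with finite isotropy
groups. Hence $H_T^*(X)=H^*(X/T)$ is finite-dimensional.

Let $A(X)$ be the algebra of polynomial forms on the Borel construction $X_T$.
Choosing forms on $BT$ that represent the $t_i$ makes it a commutative
dg $R$-algebra. The Koszul complex $A(X)\otimes\Lambda(x_1,\dots,x_r)$,
$dx_i=t_i$, computes $H^*(X)$. The minimal semifree model of the
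dg $R$-module $A(X)$ is the \newterm{minimal Hirsch--Brown model}
\[
  F=R\otimes H^*(X),\qquad dF\subset\m F,
\]
see \cite{AP93} or \cite{AZ}. It comes with a quasi-isomorphism $F\to A(X)$
taking $1$ to $1$. We call a morphism of dg $R$-modules \newterm{unital} if it
takes $1$ to $1$.

Let $J\subset R$ be a \newterm{parameter ideal}, meaning that it is generated by
a regular sequence $g_1,\dots,g_r$ of homogeneous elements of positive degree.
The Koszul complex of this sequence is the mapping cone of a morphism
$\epsilon\colon L\to R$, where $L$ is a free resolution of $J$.
For $\ell\ge0$ we set
\[
  U_\ell(J)=\operatorname{cone}\bigl(\epsilon^{\otimes(\ell+1)}\colon
     L^{\otimes(\ell+1)}\to R\bigr),
\]
with tensor products over $R$. We say that $X$ has
\newterm{$J$-genus at most $\ell$} if there are unital morphisms
\begin{equation}\label{sandwich}
  U_\ell(J)\longrightarrow F\longrightarrow R/J .
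\end{equation}
The first one exists if and only if the composition
\begin{equation}\label{composition}
  L^{\otimes(\ell+1)}\longrightarrow R\longrightarrow A(X)
\end{equation}
is null-homotopic. In particular, the condition persists if $\ell$ is increased.
For $J=\m$ the second morphism always exists. The \newterm{genus} of $X$ is its
$\m$-genus, and the \newterm{spherical genus} is the minimum of the $J$-genus
over all parameter ideals $J$.

\begin{theorem}\label{main}
  Let $T=(S^1)^r$ act almost freely on $X$.
  \begin{enumerate}
  \item\label{main-a} If the spherical genus of $X$ is at most $\ell<r$, then
  \begin{equation}\label{main-bound}
    b(X)\ge\frac{2^{r-1}}{r}\Bigl(\frac{\ell}{21\,r}\Bigr)^{\ell/2}.
  \end{equation}
  \item\label{main-b} If the genus of $X$ is at most $3$, then $b(X)\ge2^r$.
  \end{enumerate}
\end{theorem}

Here $0^0=1$. In the following geometric version the category is normalized
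so that a point has category $0$.

\begin{corollary}\label{geometric}
  The toral rank conjecture holds for $X$ if $\cat(X/T)\le3$.
  Moreover, for $\ell<r$ each of the following conditions implies \eqref{main-bound}.
  \begin{enumerate}
  \item $\cat(X/T)\le\ell$.
  \item $\dim X/T\le2\ell+1$.
  \item\label{geometric-spheres} There is a product $S$ of $r$ odd spheres with
    an almost free linear $T$-action such that $S$ maps equivariantly to $X$,
    and $X$ is covered by $\ell+1$ invariant open sets which map equivariantly to $S$.
  \end{enumerate}
\end{corollary}

For example, condition \eqref{geometric-spheres} is satisfied by any
bundle of $T$-spaces with fibre $S$ over a base of category at most $\ell$.
The dimensions of the spheres and of the base play no role.

\begin{remark}\label{remark-IW}
  By Theorem~\ref{main}, for every $\eta>0$ there is a $\delta>0$ such that
  $b(X)\ge(2-\eta)^r$ whenever $r$ is large and the spherical genus is at
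  most $\delta r$.

  The proof of part \eqref{main-a} uses nothing but \eqref{sandwich}. At this
  level of generality some loss is unavoidable: the Iyengar--Walker module is an
  extension of two shifted copies of $R/\m$, so it satisfies \eqref{sandwich}
  with $J=\m$ and $\ell=1$. Part \eqref{main-b} therefore has to use the product in $A(X)$.
\end{remark}

\section{Open covers}\label{sec-covers}

We first explain how geometric hypotheses produce the morphisms
\eqref{sandwich}. The argument for the first one is the usual
cup-length argument, carried out on cochains.

\begin{lemma}\label{cover}
  Suppose that $X$ is covered by invariant open sets $V_0,\dots,V_\ell$
  such that $J$ maps to zero in each $H_T^*(V_i)$. Then there is a unital
  morphism $U_\ell(J)\to F$.
\end{lemma}

\begin{proof}
  Let $I_i$ be the kernel of the surjection $A(X)\to A(V_i)$. As the $g_j$ are
  exact in $A(V_i)$, the map $R\to A(V_i)$ extends multiplicatively over their
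  Koszul complex. Hence $L\to R\to A(V_i)$ is null-homotopic. Lifting the
  homotopy, we see that $L\to R\to A(X)$ is homotopic to a morphism $f_i$ with
  image in $I_i$. Then \eqref{composition} is homotopic to the product
  $f_0\cdots f_\ell$, which takes values in $I_0\cap\dots\cap I_\ell$. This
  ideal is the kernel of the restriction to the singular simplices that lie in some
  $(V_i)_T$, so it is acyclic. Since $L^{\otimes(\ell+1)}$ is semifree,
  $f_0\cdots f_\ell$ is null-homotopic.
\end{proof}

\begin{proposition}\label{criteria}
  The genus of $X$ is at most $\cat(X/T)$ and at most
  $\lfloor\frac12\dim X/T\rfloor$. Under condition \eqref{geometric-spheres}
  of Corollary~\ref{geometric} the spherical genus is at most $\ell$.
\end{proposition}

\begin{proof}
  The classes $t_i\in H_T^2(X)$ come from $X/T$. They vanish over any open set
  that is contractible in $X/T$, so Lemma~\ref{cover} gives the first bound.
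  For $J=\m$ the generators of $L^{\otimes(\ell+1)}$ have degree at least
  $2\ell+2$. If $H_T^*(X)$ vanishes in these degrees, a null-homotopy of
  \eqref{composition} can be constructed one generator at a time. This gives the second bound.

  In the last case let $g_1,\dots,g_r$ be the Euler classes of the
  representations defining $S$. Their Koszul complex is a model of $A(S)$.
  Its cohomology is finite-dimensional, so $J=(g_1,\dots,g_r)$ is a parameter
  ideal and $A(S)\simeq R/J$. As $F$ is semifree, the map $S\to X$ induces a
  unital morphism $F\to R/J$. The other morphism comes from Lemma~\ref{cover}.
\end{proof}

Corollary~\ref{geometric} is thus a consequence of Theorem~\ref{main}.

\section{Proof of Theorem~\protect\ref{main}}\label{sec-proof}

We start with an algebraic situation. Let $F=R\otimes H$ be a dg $R$-module with
$dF\subset\m F$, where $H$ is finite-dimensional, non-negatively graded and has
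$H^0=\Q\cdot1$. Put $b_j=\dim H^j$ and $N=\dim H$. Suppose that we are given a
parameter ideal $J$, integers $1\le n\le\ell+1$ and unital morphisms
\begin{equation}\label{sandwich-n}
  U_\ell(J)\longrightarrow F\longrightarrow R/J^n .
\end{equation}
We use the abbreviations
\[
  D=r+\ell,\qquad m=\ell-n+1,\qquad M=D-n=r+m-1,\qquad
  \kappa=\frac{D!}{(n-1)!\,M!}.
\]
Let $I=\{n,n+1,\dots,D\}$, and set $\mu(a)=\binom{M}{a-n}$ for $a\in I$.
For a tuple $\ba=(a_0<\dots<a_m)$ in $I$ we write
$\pi_i(\ba)=\prod_{j\ne i}|a_i-a_j|$.

Each such tuple gives a linear inequality between the Betti numbers.

\begin{proposition}\label{key}
  For every $\ba=(a_0<\dots<a_m)$ in $I$ one has
  \begin{equation}\label{key-inequality}
    \frac{\kappa}{a_0\cdots a_m}\le\sum_{i=0}^m\frac{\beta_i}{\mu(a_i)\,\pi_i(\ba)}
  \end{equation}
  with $\beta_i=N$. If $J=\m$, then one may take $\beta_i=b_{a_i+n+i-1}$.
\end{proposition}

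For $J=\m$, $n=1$ and $\ell=0$ this says $b_a\ge\binom ra$.

\begin{proof}
  Let $R_0=\Q[g_1,\dots,g_r]\subset R$. We grade $R_0$ by \newterm{weight},
  each $g_i$ having weight $1$, and we put $\PP^{r-1}=\operatorname{Proj}R_0$.
  The $R_0$-module $R$ has a basis $\rho_1,\dots,\rho_c$, where $c=\dim R/J$.
  Until the last paragraph of the proof, cohomological degrees are taken modulo $2$.

  Let $z_1,\dots,z_{r-1}$ be the elements of $I$ other than $a_0,\dots,a_m$.
  Multiplication of binary linear forms is a finite map
  $(\PP^1)^{r-1}\to\PP^{r-1}$ which pulls back $\cO(1)$ to $\cO(1,\dots,1)$.
  Following \cite[Sec.~6]{ES}, let $\cE$ be the direct image of
  $\cO(z_1-1,\dots,z_{r-1}-1)$. By the Künneth formula, $H^*(\cE(-a))$ has
  dimension $\prod_k|z_k-a|$ and is concentrated in degree
  $\#\{k:z_k<a\}$. In particular,
  \begin{equation}\label{h0}
    \dim H^0(\cE)=\frac{D!}{(n-1)!\,a_0\cdots a_m}.
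  \end{equation}
  For $a\in I$ the sheaf $\cE(-a)$ has no cohomology unless $a=a_i$ for some $i$.
  In that case its cohomology lies in degree $a_i-n-i$ and has dimension
  \begin{equation}\label{hi}
    \frac{(a_i-n)!\,(D-a_i)!}{\pi_i(\ba)}=\frac{M!}{\mu(a_i)\,\pi_i(\ba)}.
  \end{equation}

  Let $C_w$ be the \v Cech complex of $\cE(w)$ for the cover by the sets
  $\{g_i\ne0\}$. Then $C=\bigoplus_{w\in\Z}C_w$ is a complex
  $C^0\to\dots\to C^{r-1}$ of graded $R_0$-modules. Truncation by weight gives
  an exact sequence of complexes of $R_0$-modules
  \begin{equation}\label{truncation}
    0\to C_{>-n}\to C_{\ge-D}\to Q\to0 .
  \end{equation}
  We view $H^0(\cE)$ as the space of cocycles in $C^0_0$. Consider the cocycles
  $\rho_k\otimes x$ in $F\otimes_{R_0}C_{>-n}$, where $x$ runs through a basis of $H^0(\cE)$.

  \emph{Their cohomology classes are linearly independent.}
  The second morphism in \eqref{sandwich-n} maps this complex to
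  \[
    R/J^n\otimes_{R_0}C_{>-n}
      =\bigoplus_k\rho_k\otimes C_{>-n}\big/(g_1,\dots,g_r)^nC_{>-n}.
  \]
  The part of weight $0$ of each summand is $C_0$, and coboundaries have no
  component in \v Cech degree $0$. This proves the assertion.

  \emph{They become coboundaries in $F\otimes_{R_0}C_{\ge-D}$.}
  We have $U_\ell(J)=R\otimes_{R_0}U$, where $U$ is the corresponding complex of
  graded free $R_0$-modules. Its term in homological degree $0$ is $R_0$.
  Since Koszul complexes are linear, its term $U_{j+1}$ is generated in weight
  $\ell+1+j$ for $j\ge0$. The complex $U$ becomes contractible when some $g_i$ is
  inverted, and each $C^j$ is a sum of modules on which some $g_i$ is invertible.
  So $U\otimes_{R_0}C$ is acyclic. Hence $1\otimes x$ is the coboundary
  of an element of weight $0$ in $\bigoplus_{j=0}^{r-1}U_{j+1}\otimes_{R_0}C^j$.
  The coefficients of this element with respect to a homogeneous basis of $U$ have
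  weight $-(\ell+1+j)\ge-D$. It therefore lies in $U\otimes_{R_0}C_{\ge-D}$.
  Now multiply by $\rho_k$ and apply the first morphism in \eqref{sandwich-n}.

  As $F$ is free over $R_0$, the sequence \eqref{truncation} stays exact after
  tensoring with $F$. We have shown that the connecting homomorphism has
  rank at least $c\dim H^0(\cE)$. On the other hand, the weight filtration of $Q$ gives a
  finite filtration of $F\otimes_{R_0}Q$ whose quotients are the complexes
  $F/JF\otimes_\Q C_{-a}$ with $a\in I$. Since $\dim F/JF=cN$, we obtain
  \[
    c\dim H^0(\cE)\le\dim H(F\otimes_{R_0}Q)\le cN\sum_{i=0}^m\dim H^*(\cE(-a_i)).
  \]
  Together with \eqref{h0} and \eqref{hi} this is \eqref{key-inequality} with $\beta_i=N$.

  Finally, let $J=\m$, so that $R_0=R$ and $F/JF=H$. Giving $C^j_w$ the degree
  $j+2w$ makes all complexes above $\Z$-graded. Our classes have degree $0$,
  so only $H^{-1}(F\otimes_RQ)$ matters. The contribution of $H^j(\cE(-a))$ to
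  this degree is multiplied by $b_{2a-j-1}$. For $a=a_i$ and $j=a_i-n-i$ this
  is $b_{a_i+n+i-1}$.
\end{proof}

The next step is to average these inequalities. Let $\sigma$ be the sum of $M$
independent uniformly distributed signs $\pm1$, and define
\[
  \lambda_m(M)=\min_q\ \EE\,|q(\sigma)|,
\]
where $q$ runs through the monic real polynomials of degree $m$.
The substitution $a=n+(M+\sigma)/2$ gives
\begin{equation}\label{min-norm}
  \min_q\sum_{a\in I}\mu(a)\,|q(a)|=2^{M-m}\lambda_m(M)=2^{r-1}\lambda_m(M).
\end{equation}
This number is positive because $I$ has more than $m$ elements.

\begin{lemma}\label{weights}
  There are subsets $I_0<I_1<\dots<I_m$ of $I$ and a non-negative function $w$ on
  $I_0\times\dots\times I_m$ with total sum $2^{r-1}\lambda_m(M)$ such that
  \[
    \sum_{\ba:\,a_i=a}\frac{w(\ba)}{\pi_i(\ba)}\le\mu(a)
    \qquad\text{for all $i$ and all $a\in I_i$.}
  \]
\end{lemma}

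\begin{proof}
  Among the minimizers of \eqref{min-norm} choose $q$ with as many zeros in $I$ as
  possible. It has $m$ distinct zeros there. Otherwise some $p\ne0$ of degree less than $m$
  would vanish at all of them. The norm of $q+sp$ would be affine in $s$, hence
  constant, up to the first value of $s$ (of either sign) at which a new zero appears,
  a contradiction.

  By minimality there is a function $\phi\colon I\to[-1,1]$ which equals the sign
  of $q$ off the zeros of $q$ and for which $\nu=\mu\phi$ annihilates all
  polynomials of degree less than $m$. (This is the vanishing of a subgradient.) Thus
  \[
    \sum_a\nu(a)\,a^m=\sum_a\nu(a)\,q(a)=2^{r-1}\lambda_m(M).
  \]
  Moving each zero of $q$ slightly, we get a polynomial of degree $m$ that has the
  sign of $\nu$ wherever $\nu\ne0$. So $\nu$ changes sign at most $m$ times. It does
  so at least $m$ times because it annihilates the polynomials of smaller degree.
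  Hence its support is a union of non-empty sets $I_0<\dots<I_m$ on which
  $\nu$ has constant and alternating signs.

  Put $v_j=\sum_{a\in I_j}|\nu(a)|\,(1,a,\dots,a^{m-1})\in\R^m$, and let $\Delta_i$ be
  the determinant of the vectors $v_j$ with $j\ne i$. By multilinearity, $\Delta_i$
  is a positive combination of positive Vandermonde determinants. So there is,
  up to scale, only one linear relation among $v_0,\dots,v_m$. We have both
  $\sum(-1)^jv_j=0$ and, by Cramer's rule, $\sum(-1)^j\Delta_jv_j=0$.
  Therefore all $\Delta_i$ are equal. Define
  \[
    w(\ba)=\frac1{\Delta_0}\prod_{j<k}(a_k-a_j)\prod_j|\nu(a_j)|.
  \]
  For $a\in I_i$ we get
  $\sum_{\ba:\,a_i=a}w(\ba)/\pi_i(\ba)=|\nu(a)|\,\Delta_i/\Delta_0=|\nu(a)|\le\mu(a)$.
  The identity $\sum_i(-1)^{m-i}a_i^m/\pi_i(\ba)=1$ now shows that
  $\sum_\ba w(\ba)=\pm\sum_a\nu(a)\,a^m$, and the sign must be positive.
\end{proof}

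\begin{proposition}\label{averaged}
  Set
  \[
    B=\frac{2^{r+m}\,\kappa\,\lambda_m(M)}{(n+D)^{m+1}}.
  \]
  Then $N\ge B/(M+1)$. If $J=\m$, then $N\ge B+1$.
\end{proposition}

\begin{proof}
  Multiply \eqref{key-inequality} by $w(\ba)$ and sum over $\ba$. By
  Lemma~\ref{weights}, the right-hand side is at most $(M+1)N$. If $J=\m$, it is at most
  \[
    \sum_{i=0}^m\sum_{a\in I_i}b_{a+n+i-1}\le N-1,
  \]
  because the indices that occur are positive and distinct.

  The reflection $a\mapsto a'=n+D-a$ preserves $\mu$. It turns $w$ into another
  function with the properties of Lemma~\ref{weights}, so the same bounds
  hold with $1/(a_0'\cdots a_m')$ in place of $1/(a_0\cdots a_m)$ on the left. Since
  $a_ia_i'\le(n+D)^2/4$, we have
  \[
    \frac12\Bigl(\frac1{a_0\cdots a_m}+\frac1{a'_0\cdots a'_m}\Bigr)
      \ge\Bigl(\frac2{n+D}\Bigr)^{m+1}.
  \]
  The mean of the two left-hand sides is therefore at least $B$.
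\end{proof}

It remains to estimate $\lambda_m(M)$.

\begin{lemma}\label{lambda-general}
  One has $\lambda_m(r+m-1)\ge(mr/e^3)^{m/2}$.
\end{lemma}

\begin{proof}
  Let $q$ be monic of degree $m$. As a multilinear polynomial in the $M$ signs,
  $f=q(\sigma)$ has degree $m$, and each of its $\binom Mm$ monomials of top degree
  has coefficient $m!$. Hence
  \[
    \|f\|_2^2\ge m!^2\binom Mm\ge m!\,r^m\ge(mr/e)^m.
  \]
  By hypercontractivity, any polynomial $f$ of degree at most $m$ on
  $\{\pm1\}^M$ satisfies $\|f\|_2\le e^m\|f\|_1$, see \cite[Thm.~9.22]{ODonnell}.
\end{proof}

\begin{lemma}\label{lambda-two}
  For all $r\ge2$ one has
  \[
    \lambda_2(r+1)>\tau(r):=\Bigl(1-\frac3{2^r}\Bigr)\frac{(r+5)^3}{4(r+2)(r+3)}.
  \]
\end{lemma}

\begin{proof}
  By symmetry and convexity, $\lambda_2(M)$ is the minimum of $\EE|\sigma^2-\gamma|$ over
  $\gamma\in\R$. It is attained at a median of $\sigma^2$, which leads to the following values.
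  \[
    \begin{array}{c|ccccc}
      r & 2 & 3 & 4 & 5 & 6\\ \hline
      \lambda_2(r+1) & 2 & 3 & 4 & 4.5 & 6\\
      \text{upper bound for }\tau(r) & 1.1 & 2.7 & 3.6 & 4.1 & 4.5
    \end{array}
  \]
  From $(r+5)^3=(r+10)(r+2)(r+3)+19r+65$ we get $\tau(r)<(r+13)/4$ for $r\ge6$.
  Jensen's inequality for the last sign shows that $\lambda_2(M)$ is non-decreasing
  in $M$. This settles $6\le r\le11$.

  For larger $r$ let $M=r+1$, choose $\theta\in(0,\pi/2)$ with $\sin^2\theta=2/M$,
  and put $u=\EE\cos\theta\sigma=\cos^M\theta$. The function
  $\psi=(u-\cos\theta\sigma)/(1+u)$ has mean $0$ and absolute value at most $1$.
  Differentiating the identity $\EE\cos\theta\sigma=\cos^M\theta$ twice, we find
  \[
    \EE|\sigma^2-\gamma|\ge\EE(\sigma^2\psi)
      =\frac{M(M-1)\cos^{M-2}\theta\,\sin^2\theta}{1+u}\ge\frac{2r}{e+1},
  \]
  because $\cos^M\theta\le1/e\le\cos^{M-2}\theta$. This exceeds $(r+13)/4$ for $r\ge12$.
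\end{proof}

We now prove Theorem~\ref{main}. For part \eqref{main-a} we apply
Proposition~\ref{averaged} to the minimal Hirsch--Brown model with $n=1$.
Then $m=\ell$, $\kappa=M+1$ and $n+D=r+\ell+1\le2r$. Lemma~\ref{lambda-general} gives
\[
  b(X)\ge\frac{2^{r+\ell}}{(2r)^{\ell+1}}\Bigl(\frac{\ell r}{e^3}\Bigr)^{\ell/2}
    =\frac{2^{r-1}}{r}\Bigl(\frac{\ell}{e^3r}\Bigr)^{\ell/2},
\]
and $e^3<21$.

For part \eqref{main-b} we choose the generators of $R$ so that
$t_{s+1},\dots,t_r$ span the kernel of $H^2(BT)\to H_T^2(X)$. Write $t_i=dy_i$ in
$A(X)$ for $i>s$. Replacing $x_i$ by the cocycle $x_i-y_i$ splits
an exterior algebra with zero differential off $A(X)\otimes\Lambda(x_1,\dots,x_r)$. Hence
\[
  b(X)=2^{r-s}N,\qquad\text{where }
  N=\dim H\bigl(A(X)\otimes\Lambda(x_1,\dots,x_s)\bigr).
\]
We have to show $N\ge2^s$. The number $N$ is positive, and for $s\ge1$ it is even
since the Euler characteristic vanishes. So we may assume $s\ge2$.

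Let $R'=\Q[t_1,\dots,t_s]$, with maximal ideal $\m'$, and let $F'$ be the minimal
semifree model of $A(X)$ over $R'$. It has rank $N$. The Koszul complex of $\m'$ maps to
that of $\m$, so the null-homotopy of \eqref{composition} yields a unital morphism
$U_3(\m')\to F'$. A generator of $F'$ of degree $1$ is a cocycle because
no non-zero linear form in $R'$ vanishes in $H_T^2(X)$. In the differential of a generator of
higher degree, the coefficient of $1$ lies in $\m'^2$ for degree reasons.
The projection onto the coefficient of $1$ is therefore a unital morphism $F'\to R'/\m'^2$.

Thus Proposition~\ref{averaged} applies to $F'$ with $n=2$ and $\ell=3$.
Combined with Lemma~\ref{lambda-two}, it gives
\[
  N-1\ge2^{s+2}\,\frac{(s+2)(s+3)}{(s+5)^3}\,\lambda_2(s+1)>2^s-3.
\]
Since $N$ is even, $N\ge2^s$. This completes the proof of Theorem~\ref{main}.

\section{Highly connected spaces}\label{sec-connected}

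In the estimates above, raising the genus by one costs a factor $\sqrt r$, while
raising the connectivity by two gains a factor $r$. We show that both effects
occur for actual spaces. Let $b_{\min}(r,n,\ell)$ be the least value of $b(X)$
over all almost free $T$-spaces $X$ of genus at most $\ell$ such that
$H^i(X)=0$ for $0<i\le2n-2$.

\begin{theorem}\label{sharp}
  Fix $n\ge1$ and $\ell\ge n-1$. There is a constant $c>0$ such that for all $r$
  \[
    b_{\min}(r,n,\ell)\ge c\,r^{(3n-3-\ell)/2}\,2^r.
  \]
  If $\ell\le2n-2$, then the opposite inequality holds for large $r$ with another
  constant, and it is realized by free actions.
\end{theorem}

\begin{proof}
  If $H^i(X)=0$ for $0<i\le2n-2$, then the coefficient of $1$ in any coboundary of $F$
  lies in $\m^n$. So \eqref{sandwich-n} holds with $J=\m$. As $\kappa\ge r^n$,
  Proposition~\ref{averaged} and Lemma~\ref{lambda-general} bound $b(X)$ from below by a constant
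  times $r^{n-1-m/2}\,2^r$, where $m=\ell-n+1$. This is the first assertion.

  Now assume $\ell\le2n-2$. For $n=1$ we take $X=T$, so let $n\ge2$. We first
  construct a dg module of the required size and then replace it by an algebra.

  Let $\Lambda=\Lambda(x_1,\dots,x_r)$ with $x_i$ of degree $1$, and let $\iota_i$
  be the contraction $\partial/\partial x_i$. If $m>0$, choose $m$ disjoint sets of
  $s=\lfloor r/2m\rfloor$ pairs $\{2i-1,2i\}$, and let $\omega_k$ be the sum of the
  operators $\iota_{2i-1}\iota_{2i}$ over the $k$-th set. These are
  the Lefschetz operators used in \cite{IW}. Let
  $E=R\otimes\Lambda(z_1,\dots,z_m)$ with $z_k$ of degree $2n+1$, and consider the dg $E$-module
  \[
    G=E\otimes\Lambda\otimes R/\m^n,\qquad
    d=\sum_{i=1}^r(t_i-\bar t_i)\,\iota_i+\sum_{k=1}^mz_k\,\omega_k^n,
  \]
  where $\bar t_i$ is multiplication by $t_i$ in the last factor.
  It has a second grading, the \newterm{height}, for which $t_i$, $\bar t_i$ and $z_k$
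  have height $1$ and $x_i$ has height $0$. The differential raises both degree and height by $1$.

  Filter $G$ by the number of factors $z_k$. The first page of the spectral sequence is
  $R/\m^n\otimes\Lambda(z_1,\dots,z_m)$. On the summand with $j$ such factors, the degree
  minus twice the height equals $(2n-1)j$. This quantity is preserved by $R$ and
  lowered by $d$, whereas higher differentials increase $j$. So they vanish, and
  \begin{equation}\label{cohomology-G}
    H(G)\cong R/\m^n\otimes\Lambda(z_1,\dots,z_m)
  \end{equation}
  as $R$-modules. In particular, $H(G)$ lies in heights at most $n-1+m=\ell$.

  Next we filter $G\otimes_R\Q$ by the powers of $(\bar t_1,\dots,\bar t_r)$. By the hard
  Lefschetz theorem for an exterior algebra on $2s$ generators, the kernel of
  $\omega_k$ on that algebra has dimension $\binom{2s+1}s=O(4^s/\sqrt s)$. The kernel of
  $\omega_k^n$ is at most $n$ times as large. The Künneth formula gives
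  \begin{equation}\label{rank-G}
    \dim H(G\otimes_R\Q)\le\dim(R/\m^n)\cdot2^{r-2ms}\Bigl(2n\tbinom{2s+1}s\Bigr)^m
      =O\bigl(r^{n-1-m/2}\,2^r\bigr).
  \end{equation}

  The complex $G\otimes_E\Q$ is the Koszul complex of $R/\m^n$. Since $\m^n$ has a linear
  resolution, its cohomology is $\Q\oplus W$, where $W$ lies in height $n-1$ and in degrees
  at least $2n-1$. So $G$ has a bigraded minimal model $P=E\oplus(E\otimes W)$ over $E$.
  Extend its differential as a derivation to the free graded commutative $E$-algebra
  $\tilde A=E\otimes\Sym(W)$. The quotient $\tilde A/P$ lies in heights at least
  $2n-2\ge\ell$. Hence $H(P)\to H(\tilde A)$ is bijective in heights below $\ell$ and
  injective in height $\ell$.

  In the part of $\tilde A$ of height $\ell$, choose a graded complement to the sum of the
  coboundaries and the cocycles from $P$. Together with all elements of greater height
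  it spans a dg ideal, because only the scalars have height $0$. Let $A$ be the quotient
  of $\tilde A$ by this ideal. By construction $P\to A$ is a quasi-isomorphism.
  The algebra $A$ is finite-dimensional with $A^0=\Q$ and $A^1=0$, and $\m^{\ell+1}$ maps to zero in it.

  By Sullivan's realization theorem, $A$ is a model of a simply connected finite complex $Y$.
  Let $X\to Y$ be a principal $T$-bundle whose Euler classes are $t_1,\dots,t_r$ times a
  positive integer, cf.~\cite[Prop.~7.17]{FOT}. After rescaling the $t_i$, the
  dg $R$-algebras $A(X)$ and $A$ are quasi-isomorphic. Thus \eqref{composition}
  is null-homotopic for $J=\m$, and $X$ has genus at most $\ell$. Finally,
  \[
    H^*(X)\cong H(P\otimes_R\Q)\cong H(G\otimes_R\Q).
  \]
  The middle term vanishes in degrees $0<i\le2n-2$, and the last one is bounded by \eqref{rank-G}.
\end{proof}

\begin{remark}
  By \eqref{cohomology-G}, the $E_2$ term of the Eilenberg--Moore spectral sequence of these
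  actions consists of $2^m$ copies of $\Tor^R(R/\m^n,\Q)$. Its dimension has order
  $r^{n-1}2^r$, so the higher differentials reduce it by a factor of order $r^{m/2}$. Here $m$ can be
  made as large as one wishes. The multiplicative structure therefore does not
  prevent the cancellation found by Iyengar and Walker. A proof of the full conjecture
  will have to show that it is always outweighed, as it is in the cases treated here.
\end{remark}

\end{document}
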